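\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\title[Coprime consecutive divisors]{The maximal and normal orders of the number of coprime consecutive divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37, 11N56, 11K65}
\keywords{maximal order, normal order, consecutive divisors}

\begin{document}

\begin{abstract}
Erd\H{o}s and Hall introduced the number $f(n)$ of pairs of consecutive divisors of $n$ that are coprime. The work of Erd\H{o}s and Tenenbaum from 1989 determined the maximum of $\log f(n)$ over $n\le x$ up to a factor of order $\log\log x$, and the typical size of $f(n)$ up to a power of $\log n$.

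We close both gaps. We prove that
\[
\max_{2\le n\le x}\log f(n)\asymp\frac{\log x}{\log\log x},
\]
and that, for almost all $n$, the ratio of $f(n)$ to $3^{\omega(n)}/\log n$ lies between $1/\xi(n)$ and $\xi(n)$, however slowly $\xi(n)$ tends to infinity. In particular,
\[
f(n)=(\log n)^{\log 3-1+o(1)}
\]
for almost all $n$, and $\log f(n)$ obeys a Gaussian law.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Consecutive divisors}
Let $1=d_1<d_2<\dots<d_{\tau(n)}=n$ be the divisors of $n$, and write $\log_k$ for the $k$-fold iterated logarithm. Both the extreme and the typical size of $\tau(n)$ are classical. Wigert~\cite{Wigert} showed that
\begin{equation}\label{eq:Wigert}
\max_{n\le x}\log\tau(n)=(\log2+o(1))\frac{\log x}{\log_2x},
\end{equation}
and $\tau(n)=(\log n)^{\log2+o(1)}$ for almost all $n$, that is, on a set of natural density one. The same two questions are harder for functions that depend on the ordering of the divisors, for several reasons.
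\begin{enumerate}
\item Being consecutive is not preserved on passing to a multiple. For instance, $3$ and $5$ are consecutive divisors of $30$, but not of $60$.
\item Even the existence of one pair of close divisors is delicate. Erd\H{o}s' conjecture that almost all $n$ have divisors $d<d'\le2d$ stood for decades before Maier and Tenenbaum~\cite{MT} proved it. Raouj, Stef and Tenenbaum~\cite{RST} later showed that the least value of $\log(d_{i+1}/d_i)$ is usually within a power of $\log_2n$ of $3^{-\omega(n)}\log n$.
\item An integer with many divisors is essentially a product of $k$ primes of size polynomial in $k$. The ordering of its divisors is decided by linear forms in the logarithms of these primes, at a precision exponentially small in $k$. Little is known about such forms at that precision.
\end{enumerate}

\subsection{On coprime consecutive divisors}
Erd\H{o}s and Hall~\cite{EH78} introduced the function
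\[
f(n)=\#\{1\le i<\tau(n):\gcd(d_i,d_{i+1})=1\}
\]
and proved that $\max_{n\le x}f(n)>\exp((\log_2x)^{2-\eps})$ for large $x$. Questions about its typical and its extreme values are collected as Problem~1100 in~\cite{Bloom}, where it is called $\tau_\perp(n)$.

Erd\H{o}s and Simonovits (see~\cite{Erdos81}) showed that the maximum $g(k)$ of $f(n)$ over products $n$ of $k$ distinct primes lies between $(\sqrt2+o(1))^k$ and $(2-c_0)^k$ for some $c_0>0$. A construction of Chevyrev, Searles and Slinko~\cite{CSS} for orderings of subset sums shows that $g(k)$ is at least the Fibonacci number $F_{k+1}$. These results measure $f(n)$ against $\omega(n)$ and place no restriction on the size of $n$.

The closest earlier work is that of Erd\H{o}s and Tenenbaum~\cite{ET83,ET89}. In~\cite{ET89} they obtained a lower bound for the maximal order which, together with~\eqref{eq:Wigert}, gives
\begin{equation}\label{eq:ETmax}
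\frac{\log x}{(\log_2x)^2}\ll\max_{2\le n\le x}\log f(n)\ll\frac{\log x}{\log_2x}.
\end{equation}
They also showed that, for almost all $n$,
\begin{equation}\label{eq:ETnormal}
(\log n)^{\log3-1+o(1)}\le f(n)\le(\log n)^{\log2-1/2+o(1)}.
\end{equation}
The two exponents here are $0.0986\ldots$ and $0.1931\ldots\,$. Their method for bounding such functions by a power of $\tau(n)$ was developed further by de la Bret\`eche~\cite{dlB} and Letendre~\cite{Letendre}. Bounds of that kind affect only the implied constant on the right of~\eqref{eq:ETmax}. To our knowledge, neither gap has been closed since.

We show that the upper bound in~\eqref{eq:ETmax} and the lower bound in~\eqref{eq:ETnormal} are the correct ones. Our proofs do not use the results of~\cite{ET83,ET89}.

\subsection{Plan of the paper}
Section~\ref{sec:main} states the two main theorems. They follow from three more precise results given in Section~\ref{sec:general}; the deduction for the maximal order is in Section~\ref{sec:deduction}. Section~\ref{sec:aux} explains the ideas and collects the tools. The last three sections prove the three precise results and can be read independently of one another.

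\section{The maximal order and the normal order}\label{sec:main}

\begin{thm}\label{thm:max}
As $x\to\infty$,
\[
(c+o(1))\frac{\log x}{\log_2x}\le\max_{2\le n\le x}\log f(n)\le(\log2+o(1))\frac{\log x}{\log_2x},
\]
where
\[
c=\sup_{0<r<1}\frac{r\log3-\log2}{\log(1/(1-r))}>0.129.
\]
The lower bound holds even if $n$ is required to be squarefree.
\end{thm}

This determines the order of magnitude of the maximum. We do not obtain an asymptotic formula for it, nor do we determine the growth rate of $g(k)$. For typical integers our result is more precise.

\begin{thm}\label{thm:normal}
Let $\xi(n)\to\infty$. Then, for almost all $n$,
\[
\frac1{\xi(n)}\cdot\frac{3^{\omega(n)}}{\log n}\le f(n)\le\xi(n)\,\frac{3^{\omega(n)}}{\log n}.
\]
\end{thm}

\begin{cor}
For almost all $n$ we have $f(n)=(\log n)^{\log3-1+o(1)}$. Moreover, for each real $y$, the integers $n\ge3$ with
\[
\log f(n)\le(\log3-1)\log_2n+y\,(\log3)\sqrt{\log_2n}
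\]
have natural density $(2\pi)^{-1/2}\int_{-\infty}^ye^{-t^2/2}\,dt$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:normal} with $\xi(n)=\log_2n$ gives
\[
\log f(n)=\omega(n)\log3-\log_2n+O(\log_3n)
\]
for almost all $n$. Now apply the Erd\H{o}s--Kac theorem~\cite{EK}.
\end{proof}

\section{The general results}\label{sec:general}

The lower bound in Theorem~\ref{thm:max} comes from a family of constructions which trades the size of $f(n)$ against the size of $n$.

\begin{thm}\label{thm:construction}
Fix $r$ and $\eps>0$ with $\log2/\log3<r<1-\eps$, and put
\[
\Lambda=\frac1r\log\frac{1-\eps}{1-\eps-r}.
\]
For every large $k$ there is a product $n$ of $k+2$ distinct primes such that
\[
f(n)\gg\frac{(3\cdot2^{-1/r})^k}{k}\qquad\text{and}\qquad\log n\le(\Lambda+o(1))\,k\log k.
\]
\end{thm}

Theorem~\ref{thm:normal} is an immediate consequence of the next two statements.

\begin{thm}\label{thm:upper}
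For every $\eps>0$ there is $C>0$ such that the integers $n\ge2$ with $f(n)>C\,3^{\omega(n)}/\log n$ have upper density at most $\eps$.
\end{thm}

\begin{thm}\label{thm:lower}
For every $\eps>0$ there is $C>0$ such that the integers $n\ge2$ with $f(n)<C^{-1}3^{\omega(n)}/\log n$ have upper density at most $\eps$.
\end{thm}

\section{Proof of Theorem~\ref{thm:max}}\label{sec:deduction}

The upper bound follows from $f(n)<\tau(n)$ and~\eqref{eq:Wigert}. For the lower bound, apply Theorem~\ref{thm:construction} with
\[
k=\left\lfloor\frac{(1-\eps)\log x}{\Lambda\log_2x}\right\rfloor.
\]
For large $x$ the resulting squarefree integer satisfies $n\le x$ and
\[
\log f(n)\ge(1-\eps+o(1))\,\frac{\log3-(\log2)/r}{\Lambda}\cdot\frac{\log x}{\log_2x}.
\]
Let $\eps\to0$ and take the supremum over $r$. The values $r\le\log2/\log3$ do not affect the supremum defining $c$, and $r=0.88$ shows that $c>0.129$.\qed

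\section{Notation and auxiliary results}\label{sec:aux}

\subsection{Notation}
The letters $p,q,P$ denote primes. As usual, $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity. We also use the following notation.
\begin{itemize}
\item Put $z_0=1$ and $z_s=\exp(e^s)$ for integers $s\ge1$. Let $n_s$ be the largest divisor of $n$ with no prime factor exceeding $z_s$, and put $\Omega(n;s,t)=\Omega(n_t/n_s)$ for $s\le t$.
\item A \emph{labelling} of $m$ is a map $v$ from the prime factors of $m$ to $\{-1,0,1\}$. There are $3^{\omega(m)}$ labellings. We put
\[
a_v=\prod_{v(p)=1}p,\qquad b_v=\prod_{v(p)=-1}p,\qquad\ell(v)=\log(a_v/b_v).
\]
\item A divisor $d$ of $m$ is \emph{$\eta$-isolated} if $|\log(D/d)|>\eta$ for every other divisor $D$ of $m$. A labelling $v$ of $m$ is $\eta$-isolated if both $a_v$ and $b_v$ are.
\item Let $\nu_p$ be independent random variables with $\PP(\nu_p=j)=(1-1/p)p^{-j}$ for $j\ge0$, and put $\bn_s=\prod_{p\le z_s}p^{\nu_p}$. This is the Kubilius model for $n_s$.
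\end{itemize}

\subsection{Auxiliary results}
Both lower bounds follow the same plan. We start from an integer $m$ with many isolated labellings and find a short interval containing $\ell(v)$ for many of them. We then multiply $m$ by two primes $p,q$ with $\log(p/q)$ in that interval. The device of adjoining two primes with a prescribed ratio, and of repeating the attempt until it succeeds, is due to Maier and Tenenbaum~\cite{MT}. The construction in~\cite{CSS} similarly adjoins one weight to a system with well separated subset sums.

For the maximal order, the difficulty is to find such an $m$ whose prime factors are only polynomially large in their number. We choose them at random, and unique factorisation supplies the anticoncentration that we need.

For the upper bound we use a weighted first moment, as in the work of Erd\H{o}s and Hall~\cite{EH79} and of Erd\H{o}s and Tenenbaum~\cite{ET89}. The point here is to let the weight depend on the pair $d<d'$ being counted: a prime receives the weight $1/3$ only if it lies roughly between $d'/d$ and $d'$.

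\begin{lem}\label{lem:twoprimes}
Let $p\ne q$ be primes not dividing $m$, and let $v$ be an $\eta$-isolated labelling of $m$ with $|\ell(v)-\log(p/q)|\le\eta$. Then $b_vp$ and $a_vq$ are coprime divisors of $mpq$, and no number $Dp$ or $Dq$ with $D\mid m$ lies strictly between them. Distinct labellings give distinct pairs $\{b_vp,a_vq\}$.
\end{lem}

\begin{proof}
We have $|\log(a_vq/(b_vp))|\le\eta$. If $Dp$ were strictly between the two numbers, then $0<|\log(D/b_v)|<\eta$, contrary to the isolation of $b_v$. The case of $Dq$ is symmetric. The other assertions are clear.
\end{proof}

The next lemma lists the results that we quote, apart from the prime number theorem. Part~(1) follows from the estimates of Mertens and Chebyshev. Part~(2) follows from \cite[Theorem~01]{HT} and an Euler product. For part~(3) see Ingham~\cite{Ingham}, and for part~(4) see Tenenbaum~\cite{Ten99}.

\begin{lem}\label{lem:standard}
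The following hold with absolute implied constants.
\begin{enumerate}
\item For $0\le s\le t$ we have $\sum_{z_s<p\le z_t}1/p=t-s+O(1)$. For $s\ge1$ and real $y$,
\begin{equation}\label{eq:Cheb}
\sum_{\substack{z_{s-1}<P\le z_s\\|\log P-y|\le1}}\frac1P\ll e^{-s}.
\end{equation}
\item If $\psi$ is multiplicative, $0\le\psi\le1$ and $X\ge1$, then
\[
\sum_{h\le X}\psi(h)\ll X\exp\Bigl(-\sum_{p\le X}\frac{1-\psi(p)}p\Bigr),\qquad
\sum_{h\le X}\frac{\psi(h)}h\ll\exp\Bigl(\sum_{p\le X}\frac{\psi(p)}p\Bigr).
\]
\item As $X\to\infty$, the number of primes in $[X,X+X^{2/3}]$ is asymptotic to $X^{2/3}/\log X$.
\item Let $L\ge1$, $x\ge z_L$ and $u=\log x/\log z_L$. If $n$ is chosen uniformly from the positive integers up to $x$, then the total variation distance between $n_L$ and $\bn_L$ is $O(u^{-u}+x^{-1/2})$.
\end{enumerate}
\end{lem}

Let $H\ge1$ and $0<\eta\le1$. We call an integer $m$ \emph{$(t,H,\eta)$-regular} if
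\begin{enumerate}
\item[(R1)] $\log m\le He^t$;
\item[(R2)] the proportion $Q(m)$ of ordered pairs $(v,v')$ of labellings of $m$ with $|\ell(v)-\ell(v')|\le1$ is at most $He^{-t}$;
\item[(R3)] at least half of the labellings of $m$ are $\eta$-isolated.
\end{enumerate}

\begin{lem}\label{lem:regular}
For every $\eps>0$ there are $H$ and $\eta$ such that, for every $t\ge1$, the integer $\bn_t$ is $(t,H,\eta)$-regular with probability at least $1-\eps$.
\end{lem}

\begin{proof}
We show that each condition fails with probability at most $\eps/3$. For (R1), apply Markov's inequality to
\[
\EE\log\bn_t=\sum_{p\le z_t}\frac{\log p}{p-1}\ll e^t.
\]

For the other two conditions, give every prime $p$ two uniformly random labels $v(p),v'(p)\in\{-1,0,1\}$, all independent of one another and of the $\nu_p$. If $P\le z_s$, then $\PP(\bn_s=Ph)=P^{-1}\PP(\bn_s=h)$ for all $h$. Hence
\begin{equation}\label{eq:Palm}
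\EE\bigl[\mathbf 1_{P\mid\bn_s}F(\bn_s/P)\bigr]=P^{-1}\,\EE F(\bn_s)
\end{equation}
for every $F\ge0$, which may also depend on the labels. Moreover, for $s\ge1$,
\begin{equation}\label{eq:squares}
\PP\bigl(P^2\mid\bn_s\text{ for some }P>z_{s-1}\bigr)\le\sum_{P>z_{s-1}}P^{-2}\ll e^{-s}.
\end{equation}

\emph{Condition} (R2). Put $\Delta(h)=\sum_{p\mid h}(v(p)-v'(p))\log p$. For $s\ge1$ let $Q_s$ be the conditional probability, given $\bn_s$, that $|\Delta(\bn_s)|\le1$ and that $v(P)\ne v'(P)$ for some prime factor $P>z_{s-1}$ of $\bn_s$. Put $Q_0=1$. Splitting according to the largest prime factor of $\bn_t$ at which $v$ and $v'$ differ, if there is one, we get
\begin{equation}\label{eq:Qsplit}
Q(\bn_t)\le\sum_{s=0}^t3^{-\omega(\bn_t/\bn_s)}Q_s.
\end{equation}
If $P$ divides $\bn_s$ exactly once and $v(P)\ne v'(P)$, then $\Delta(\bn_s)=i\log P+\Delta(\bn_s/P)$ for some $i\in\{\pm1,\pm2\}$. By~\eqref{eq:squares}, \eqref{eq:Palm} and~\eqref{eq:Cheb},
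\[
\EE Q_s\ll e^{-s}+\EE\sum_{i\in\{\pm1,\pm2\}}\ \sum_{\substack{z_{s-1}<P\le z_s\\|i\log P+\Delta(\bn_s)|\le1}}\frac1P\ll e^{-s}.
\]
Let $\gamma=1/10$, so that $1-3^{-\gamma}=0.104\ldots>\gamma$. We have
\[
\EE\,3^{-\gamma\omega(\bn_t/\bn_s)}=\prod_{z_s<p\le z_t}\Bigl(1-\frac{1-3^{-\gamma}}p\Bigr)\ll e^{-(1-3^{-\gamma})(t-s)}.
\]
The two factors in each term of~\eqref{eq:Qsplit} are independent. Since $y\mapsto y^\gamma$ is subadditive and concave, it follows that
\[
\EE\bigl[(e^tQ(\bn_t))^\gamma\bigr]\ll\sum_{s=0}^te^{-(1-3^{-\gamma}-\gamma)(t-s)}\ll1.
\]
Markov's inequality now gives (R2) with the required probability when $H$ is large.

\emph{Condition} (R3). Let $a(h)$ be the product of the primes $p\mid h$ with $v(p)=1$. Let $E$ be the event that $a(\bn_t)$ is not an $\eta$-isolated divisor of $\bn_t$. By symmetry and Markov's inequality, (R3) fails with probability at most $4\,\PP(E)$.

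Suppose that $E$ occurs, and take $D\mid\bn_t$ with $0<|\log(D/a(\bn_t))|\le\eta$. Let $P$ be the largest prime occurring to different powers in $D$ and $a(\bn_t)$, say $z_{s-1}<P\le z_s$. Then $D/a(\bn_t)=D_s/a(\bn_s)$. Let $R$ be a positive integer. If $s\le R$, then $D_s$ and $a(\bn_s)$ are distinct divisors of $\bn_R$, which forces $\eta\ge1/\bn_R$. If $s>R$, then one of the following holds:
\begin{enumerate}
\item[(a)] $P^2\mid\bn_s$;
\item[(b)] $\tau(\bn_s)>e^{0.9s}$;
\item[(c)] the integer $h=\bn_s/P$ satisfies $\tau(h)\le e^{0.9s}$ and has a divisor $D'$ with $|\log P\pm\log(D'/a(h))|\le1$ for one choice of sign.
\end{enumerate}
Fix $s$. The probability that (a) holds for some $P\in(z_{s-1},z_s]$ is $O(e^{-s})$ by~\eqref{eq:squares}. Since $\EE\,\tau(\bn_s)^{1/2}\ll e^{(\sqrt2-1)s}$ and $0.45-(\sqrt2-1)>1/30$, the probability of (b) is $O(e^{-s/30})$. Finally, \eqref{eq:Palm} and~\eqref{eq:Cheb} bound the probability that (c) holds for some prime factor $P>z_{s-1}$ of $\bn_s$ by $O(e^{0.9s}e^{-s})$. Summing over $s>R$ gives
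\[
\PP(E)\le\PP(\bn_R\ge1/\eta)+O(e^{-R/30}).
\]
This is at most $\eps/12$ if we first take $R$ large and then $\eta$ small.
\end{proof}

\section{Proof of Theorem~\ref{thm:construction}}

In this section $k\to\infty$, and implied constants may depend on $r$ and $\eps$. Put
\[
\theta=\frac{\log2}r,\qquad\delta=e^{-\theta k},
\]
so that $\log2<\theta<\log3$. For $1\le j\le k$ put
\[
C_j=\Bigl(1-\eps-\frac{rj}k\Bigr)^{-1},\qquad y_j=k^{C_j}.
\]
The $C_j$ increase with $j$ and lie between $1/(1-\eps)$ and $1/(1-\eps-r)$.

\subsection{Choosing the first \texorpdfstring{$k$}{k} primes}
Let $\mathcal P_j$ be the set of primes $p\le y_j$ with $\pi(p)\equiv j\pmod k$. These sets are disjoint. As $y_j\ge k^{1/(1-\eps)}$, Chebyshev's estimate gives
\[
\#\mathcal P_j\ge\lfloor\pi(y_j)/k\rfloor\ge y_j/k^*,\qquad k^*=Bk\log k,
\]
for a constant $B$ and all large $k$. Choose $p_j\in\mathcal P_j$ independently and uniformly, and put $m=p_1\cdots p_k$. Comparison with an integral shows that every choice satisfies
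\begin{equation}\label{eq:size}
\log m\le(\log k)\sum_{j\le k}C_j=(\Lambda+o(1))\,k\log k.
\end{equation}

\begin{prop}\label{prop:isolated}
Uniformly for $A\subseteq\{1,\dots,k\}$, the divisor $d_A=\prod_{j\in A}p_j$ of $m$ is $\delta$-isolated with probability $1-o(1)$.
\end{prop}

\begin{proof}
The other divisors of $m$ are the numbers $d_{A\triangle S}$ with $S\ne\emptyset$. We have
\[
L_S:=\log(d_{A\triangle S}/d_A)=\sum_{j\in S}\pm\log p_j,
\]
with signs determined by $A$. Put $Y=1/(3\delta)$. We shall use the fact that the logarithms of two distinct positive integers not exceeding $Y$ differ by at least $1/Y=3\delta$.

Let $S'$ be the longest final segment of $S$, in its natural order, with $\prod_{j\in S'}y_j\le Y$. If $S'=S$, then $e^{L_S}$ is a ratio of two distinct integers not exceeding $Y$, so $|L_S|\ge3\delta$.

Suppose that $S'\ne S$, and let $i=\max(S\setminus S')$. Condition on the primes $p_j$ with $j\notin S'$. Each choice of the remaining primes contributes $\log(U/W)$ to $L_S$, where $U$ is the product of those with a plus sign and $W$ is the product of those with a minus sign. Consider two different choices, giving $U/W$ and $U'/W'$. Both $UW'$ and $U'W$ contain exactly one prime from each $\mathcal P_j$ with $j\in S'$. They are therefore at most $Y$, and they are distinct by unique factorisation. Thus the two values of $L_S$ differ by at least $3\delta$, and at most one choice gives $|L_S|\le\delta$. Consequently
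\[
\PP(|L_S|\le\delta)\le\prod_{j\in S'}\frac{k^*}{y_j}\le\frac{y_i}Y\,(k^*)^{\#S'},
\]
where the last step uses the maximality of $S'$.

Every $j\in S'$ has $y_j\ge k^{C_i}$, so $\#S'\le\theta k/(C_i\log k)$. As $\log k^*\sim\log k$ and $\theta r=\log2$, we obtain
\[
\PP(|L_S|\le\delta)\le\exp\bigl(-\theta k(1-1/C_i)+o(k)\bigr)=2^{-i}e^{-\eps\theta k+o(k)}.
\]
For given $i$ there are at most $2^i$ possibilities for $S\setminus S'$. There are at most $e^{o(k)}$ possibilities for $S'$, because $\#S'\le\theta k/\log k$. Summing over all $S$, we find that $d_A$ fails to be $\delta$-isolated with probability at most $ke^{-\eps\theta k+o(k)}=o(1)$.
\end{proof}

By Proposition~\ref{prop:isolated}, the expected proportion of labellings of $m$ that are not $\delta$-isolated is $o(1)$. Fix a choice of $m$ for which this proportion is $o(1)$. The mean square of $\ell(v)$ over all labellings is
\[
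\tfrac23\sum_{j\le k}(\log p_j)^2\ll k(\log k)^2,
\]
so all but $o(3^k)$ labellings satisfy $|\ell(v)|\le k$. By the pigeonhole principle there are $\lambda\in[-k,k]$ and a set $V$ of $\delta$-isolated labellings such that
\begin{equation}\label{eq:V}
\#V\gg3^k\delta/k\qquad\text{and}\qquad|\ell(v)-\lambda|\le\delta/2\quad(v\in V).
\end{equation}

\subsection{Choosing the last two primes}
Call $\mu\in[5k,5k+1]$ \emph{bad} for $v\in V$ if it is within $2\delta$ of $\log(D/b_v)$ or of $\log(a_v/D)$ for some $D\mid m$. For each $v$, the bad $\mu$ have measure at most $8\delta2^k$. This is $o(1)$, since $\theta>\log2$. By averaging, we can fix a $\mu$ that is bad for at most half of the elements of $V$.

If $X\ge e^{4k}$, then $X\delta/4\ge X^{2/3}$ for large $k$, since $\theta<4/3$. By Lemma~\ref{lem:standard}(3) there are therefore distinct primes $p,q$ with
\[
\mu\le\log p\le\mu+\delta/4,\qquad\mu-\lambda\le\log q\le\mu-\lambda+\delta/4.
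\]
They exceed $y_k$, so they do not divide $m$. Put $n=mpq$. As $\log(pq)\ll k$, the required bound for $\log n$ follows from~\eqref{eq:size}.

Let $v\in V$ be a labelling for which $\mu$ is not bad. By~\eqref{eq:V} we have $|\ell(v)-\log(p/q)|<\delta$. We claim that $b_vp$ and $a_vq$ are consecutive divisors of $n$. Let $D\mid m$.
\begin{itemize}
\item Neither $Dp$ nor $Dq$ lies strictly between them, by Lemma~\ref{lem:twoprimes}.
\item If $D$ lay between them, then $|\log(D/(b_vp))|<\delta$, and so $|\mu-\log(D/b_v)|<2\delta$.
\item If $Dpq$ lay between them, then $|\log(Dp/a_v)|<\delta$, and so $|\mu-\log(a_v/D)|<2\delta$.
\end{itemize}
The last two cases would make $\mu$ bad for $v$, which proves the claim. Hence
\[
f(n)\ge\tfrac12\#V\gg3^k\delta/k=(3\cdot2^{-1/r})^k/k,
\]
as required.\qed

\section{Proof of Theorem~\ref{thm:upper}}

Let $x$ be large, and define the integer $T$ by $z_{T-1}<x\le z_T$, so that $e^T\asymp\log x$. Implied constants in this section are absolute.

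A pair $d<d'$ of coprime consecutive divisors of $n\le x$ has \emph{type} $(s,t)$ if
\begin{equation}\label{eq:type}
z_s<d'/d\le z_{s+1},\qquad z_{t-1}<d'\le z_t.
\end{equation}
Every such pair has exactly one type, and $0\le s<t\le T$. Let $f_{s,t}(n)$ be the number of pairs of type $(s,t)$.

\begin{prop}\label{prop:moment}
Uniformly for $0\le s<t\le T$,
\[
\sum_{x/2<n\le x}f_{s,t}(n)\,3^{-\Omega(n;s,t)}\ll xe^{s-t}.
\]
\end{prop}

We first deduce the theorem from this proposition.

\subsection{Removing the weights}
Put $\beta=0.95$, so that $3^\beta>e$, and let $K\ge1$. Let $\mathcal G$ be the set of $n\in(x/2,x]$ such that, for every $0\le s\le T$,
\[
\Omega(n;0,s)\ge\beta s-K\qquad\text{and}\qquad\Omega(n;s,T)\ge\beta(T-s)-K.
\]
For $0\le s\le t\le T$, Lemma~\ref{lem:standard}(1) and (2) bound the number of $n\le x$ with $\Omega(n;s,t)<\beta(t-s)-K$ by
\[
\sum_{n\le x}\beta^{\Omega(n;s,t)-\beta(t-s)+K}\ll x\beta^Ke^{-(1-\beta+\beta\log\beta)(t-s)}.
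\]
Since $1-\beta+\beta\log\beta>0$, all but $O(\beta^Kx)$ integers of $(x/2,x]$ belong to $\mathcal G$.

For $n\in\mathcal G$ and $0\le s<t\le T$ we have
\[
3^{-\Omega(n)}\le9^K\,3^{-\beta(s+T-t)}\,3^{-\Omega(n;s,t)}.
\]
Proposition~\ref{prop:moment} therefore yields
\[
\sum_{n\in\mathcal G}\frac{f(n)}{3^{\Omega(n)}}\ll9^Kxe^{-T}\sum_{0\le s<t\le T}\Bigl(\frac e{3^\beta}\Bigr)^{s+T-t}\ll\frac{9^Kx}{\log x}.
\]
Thus $f(n)\le10^K3^{\Omega(n)}/\log x$ for all but $O(\beta^Kx)$ integers $n\in(x/2,x]$. The function $\Omega(n)-\omega(n)$ has bounded mean, so it exceeds $K$ for only $O(x/K)$ integers $n\le x$. Altogether,
\[
f(n)\le30^K\,\frac{3^{\omega(n)}}{\log n}
\]
for all but $O(x/K)$ integers $n\in(x/2,x]$. Summing over dyadic ranges and taking $K$ large proves Theorem~\ref{thm:upper}.

\subsection{The weighted first moment}
\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Put $u(h)=3^{-\Omega(h;s,t)}$. Let $w(h)=u(h)$ if $h$ has no prime factor $p\le z_s$, and let $w(h)=0$ otherwise. Both functions are completely multiplicative.

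Let $d<d'$ be a pair of type $(s,t)$ for $n$. Since $d$ and $d'$ are coprime, we may write $n=dd'm$. No prime $p\le z_s$ divides $d'm$, for otherwise $dp$ would be a divisor of $n$ strictly between $d$ and $d'$. The sum to be estimated is therefore at most
\[
\sum u(d)\,w(d')\,w(m),
\]
taken over all triples satisfying~\eqref{eq:type} and $x/2<dd'm\le x$.

Put $\rho=e^{-(t-s)/3}$; we must show that this sum is $O(x\rho^3)$. Let $X\ge z_{t-1}^{1/6}$, which holds in particular if $X\ge x^{1/6}$. Then $\sum_{X<p\le z_t}1/p\ll1$, so Lemma~\ref{lem:standard}(2) gives
\begin{equation}\label{eq:count}
\sum_{h\le X}u(h)\ll X\rho^2,\qquad\sum_{h\le X}w(h)\ll Xe^{-s}\rho^2.
\end{equation}
By dyadic decomposition, for such $X$ and any $Z\ge2$,
\begin{equation}\label{eq:range}
\sum_{X<h\le XZ}\frac{u(h)}h\ll\rho^2\log Z,\qquad\sum_{X<h\le XZ}\frac{w(h)}h\ll e^{-s}\rho^2\log Z.
\end{equation}
Lemma~\ref{lem:standard}(2) also gives
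\begin{equation}\label{eq:full}
\sum_{h\le z_t^3}\frac{u(h)}h\ll\frac{e^s}\rho,\qquad\sum_{h\le z_t^3}\frac{w(h)}h\ll\frac1\rho.
\end{equation}

\emph{Triples with $dd'\le x^{2/3}$.} By~\eqref{eq:count}, the sum of $w(m)$ over $m\le x/(dd')$ is $O(xe^{-s}\rho^2/(dd'))$. Given $d$, the variable $d'$ lies in $(X,Xz_{s+1}]$ with $X=\max(d,z_{t-1})$. Hence the sum of $w(d')/d'$ is $O(\rho^2)$ by~\eqref{eq:range}. Summing over $d\le z_t$ by~\eqref{eq:full}, we get a total contribution of
\[
\ll xe^{-s}\rho^2\cdot\rho^2\cdot e^s/\rho=x\rho^3.
\]

\emph{Triples with $dd'>x^{2/3}$.} Here $m<x^{1/3}<d'\le z_t$. Given $d$ and $m$, we have $x^{1/3}<d'\le x/(dm)$, so the sum of $w(d')$ is $O(xe^{-s}\rho^2/(dm))$ by~\eqref{eq:count}. The inequalities $x/2<d^2z_{s+1}m$ and $d^2m<x$ show that
\[
X<d\le X\sqrt{2z_{s+1}},\qquad\text{where }X=\sqrt{x/(2mz_{s+1})}.
\]
We claim that the sum of $u(d)/d$ over this range is $O(e^s\rho^2)$. If $2z_{s+1}\le x^{1/3}$, then $X\ge x^{1/6}$, and the claim follows from~\eqref{eq:range}. Otherwise $e^s\gg\log x$ and $\rho\gg1$, and the trivial bound $O(\log x)$ suffices. Summing over $m\le z_t$ by~\eqref{eq:full}, we get a total contribution of
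\[
\ll xe^{-s}\rho^2\cdot e^s\rho^2\cdot1/\rho=x\rho^3.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Fix $\eps>0$, and take $H$ and $\eta$ from Lemma~\ref{lem:regular}. Fix an integer $\kappa$ with $e^\kappa\ge8H$. We first show that, once $n_t$ is regular, the prime factors in the range $(z_t,z_{t+\kappa}]$ have a fixed positive chance of making $f(n)$ large.

\begin{prop}\label{prop:trial}
There is $c_*\in(0,1)$, depending only on $H$, $\eta$ and $\kappa$, with the following property. Let $t$ be sufficiently large, and let $m$ be a $(t,H,\eta)$-regular integer with no prime factor exceeding $z_t$. Then there is a set $\mathcal W_t(m)$ of integers such that
\begin{enumerate}
\item $\PP\bigl(\bn_{t+\kappa}/\bn_t\in\mathcal W_t(m)\bigr)\ge c_*$;
\item every $n$ with $n_t=m$ and $n_{t+\kappa}/n_t\in\mathcal W_t(m)$ satisfies $f(n)\ge c_*3^{\omega(m)}e^{-t}$.
\end{enumerate}
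\end{prop}

\begin{proof}
Put $Y=He^t$, and partition the real line into half-open intervals $I$ of length $\eta$. Let $\sigma_I$ be the number of $\eta$-isolated labellings $v$ of $m$ with $\ell(v)\in I$, divided by $3^{\omega(m)}$. By (R3) and (R2),
\[
\sum_I\sigma_I\ge\frac12,\qquad\sum_I\sigma_I^2\le He^{-t}.
\]
By (R1), $\sigma_I=0$ unless $I$ meets $[-Y,Y]$, and at most $4Y/\eta$ intervals do so. Call $I$ \emph{popular} if $\sigma_I\ge\eta/(16Y)$. The popular intervals contribute at least $1/4$ to $\sum_I\sigma_I$. By the Cauchy--Schwarz inequality, there are at least $e^t/(16H)$ of them.

Let $\mathcal W_t(m)$ be the set of products $pq$ of distinct primes such that $4Y<\log p\le5Y$ and $\log(p/q)$ lies in a popular interval. Then $|\log(p/q)|\le2Y$, so $2Y<\log q\le7Y$. In particular, $p$ and $q$ exceed both $m$ and $z_t$, and
\begin{equation}\label{eq:pq}
m\max(p,q)\le e^{8Y}\le z_{t+\kappa}.
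\end{equation}

For (1), note that each such product satisfies
\[
\PP(\bn_{t+\kappa}/\bn_t=pq)=\frac1{pq}\prod_{z_t<P\le z_{t+\kappa}}\Bigl(1-\frac1P\Bigr)\gg\frac{e^{-\kappa}}{pq}.
\]
Given $p$ and a popular interval $I$, the prime number theorem shows that the sum of $1/q$ over $q\ne p$ with $\log(p/q)\in I$ is $\gg\eta/Y$, once $t$ is large in terms of $\eta$. The sum of $1/p$ over its range is $\gg1$, and each product arises from at most two ordered pairs $(p,q)$. The probability in (1) is therefore
\[
\gg e^{-\kappa}\cdot\frac{e^t}H\cdot\frac\eta Y=\frac{e^{-\kappa}\eta}{H^2}.
\]

For (2), suppose that $n_{t+\kappa}=mpq$ with $p,q$ as above, and let $I$ be the popular interval containing $\log(p/q)$. Let $v$ be an $\eta$-isolated labelling with $\ell(v)\in I$. A divisor of $n$ strictly between $b_vp$ and $a_vq$ would be less than $z_{t+\kappa}$ by~\eqref{eq:pq}, so it would divide $mpq$. Since $a_v,b_v\le m<\min(p,q)$, it would be greater than $m$ and less than $pq$. It would thus have the form $Dp$ or $Dq$ with $D\mid m$, which Lemma~\ref{lem:twoprimes} excludes. Hence
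\[
f(n)\ge\sigma_I\,3^{\omega(m)}\ge\frac\eta{16H}\,3^{\omega(m)}e^{-t}.\qedhere
\]
\end{proof}

We now repeat the attempt a bounded number of times. Fix $J$ with $(1-c_*)^J\le\eps$. Let $x$ be large, define $T$ by $z_{T-1}<x\le z_T$, and put $L=T-K$. By Lemma~\ref{lem:standard}(4), we may fix the integer $K=K(\eps)$ so large that the total variation distance between $n_L$, for uniformly random $n\le x$, and $\bn_L$ is at most $\eps$.

Put $t_j=L-(J-j)\kappa$ for $0\le j\le J$. For $0\le j<J$, say that \emph{step $j$ succeeds} for $n$ if $n_{t_j}$ is $(t_j,H,\eta)$-regular and
\[
n_{t_{j+1}}/n_{t_j}\in\mathcal W_{t_j}(n_{t_j}).
\]
This depends only on $n_{t_{j+1}}$, so it also makes sense in the model.

Let $\pi_j$ be the probability, in the model, that none of the steps $0,\dots,j-1$ succeeds. This event is determined by $\bn_{t_j}$. By Lemma~\ref{lem:regular}, the probability that it occurs and that $\bn_{t_j}$ is regular is at least $\pi_j-\eps$. The quotient $\bn_{t_{j+1}}/\bn_{t_j}$ is independent of $\bn_{t_j}$, so Proposition~\ref{prop:trial}(1) gives
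\[
\pi_{j+1}\le\pi_j-c_*(\pi_j-\eps).
\]
By induction, $\pi_J\le\eps+(1-c_*)^J\le2\eps$. Some step therefore succeeds for all but at most $3\eps x$ integers $n\le x$. For these integers, Proposition~\ref{prop:trial}(2) yields
\[
f(n)\ge c_*3^{\omega(n_{t_0})}e^{-T}.
\]

The mean of $\omega(n)-\omega(n_{t_0})$ over $n\le x$ is at most
\[
\sum_{z_{t_0}<p\le x}\frac1p\le K+J\kappa+O(1).
\]
Apart from a further $\eps x$ exceptions, this difference is thus bounded in terms of $\eps$ alone. Finally, $e^T\le2e\log n$ for $n\ge\sqrt x$. We conclude that there is $C=C(\eps)$ such that
\[
f(n)\ge C^{-1}\,\frac{3^{\omega(n)}}{\log n}
\]
for all but at most $4\eps x+\sqrt x$ integers $n\le x$. As $\eps$ was arbitrary, Theorem~\ref{thm:lower} follows.\qed

\begin{thebibliography}{99}

\bibitem{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#1100}, \url{https://www.erdosproblems.com/1100}.

\bibitem{dlB}
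R.~de~la Bret\`eche, \emph{Sur une classe de fonctions arithm\'etiques li\'ees aux diviseurs d'un entier}, Indag. Math. (N.S.) \textbf{11} (2000), 437--452.

\bibitem{CSS}
I.~Chevyrev, D.~Searles and A.~Slinko, \emph{On the number of facets of polytopes representing comparative probability orders}, arXiv:1103.3938.

\bibitem{Erdos81}
P.~Erd\H{o}s, \emph{Some problems and results on additive and multiplicative number theory}, in: Analytic Number Theory (Philadelphia, 1980), Lecture Notes in Math. 899, Springer, 1981, 171--182.

\bibitem{EH78}
P.~Erd\H{o}s and R.~R. Hall, \emph{On some unconventional problems on the divisors of integers}, J. Austral. Math. Soc. Ser. A \textbf{25} (1978), 479--485.

\bibitem{EH79}
P.~Erd\H{o}s and R.~R. Hall, \emph{The propinquity of divisors}, Bull. London Math. Soc. \textbf{11} (1979), 304--307.

\bibitem{EK}
P.~Erd\H{o}s and M.~Kac, \emph{The Gaussian law of errors in the theory of additive number theoretic functions}, Amer. J. Math. \textbf{62} (1940), 738--742.

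\bibitem{ET83}
P.~Erd\H{o}s and G.~Tenenbaum, \emph{Sur les diviseurs cons\'ecutifs d'un entier}, Bull. Soc. Math. France \textbf{111} (1983), 125--145.

\bibitem{ET89}
P.~Erd\H{o}s and G.~Tenenbaum, \emph{Sur les fonctions arithm\'etiques li\'ees aux diviseurs cons\'ecutifs}, J. Number Theory \textbf{31} (1989), 285--311.

\bibitem{HT}
R.~R. Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

\bibitem{Ingham}
A.~E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. Oxford Ser. \textbf{8} (1937), 255--266.

\bibitem{Letendre}
P.~Letendre, \emph{Relations in the set of divisors of an integer $n$}, arXiv:2404.17424.

\bibitem{MT}
H.~Maier and G.~Tenenbaum, \emph{On the set of divisors of an integer}, Invent. Math. \textbf{76} (1984), 121--128.

\bibitem{RST}
A.~Raouj, A.~Stef and G.~Tenenbaum, \emph{Mesures quadratiques de la proximit\'e des diviseurs}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 73--96.

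\bibitem{Ten99}
G.~Tenenbaum, \emph{Crible d'\'Eratosth\`ene et mod\`ele de Kubilius}, in: Number Theory in Progress, Vol.~2, de Gruyter, 1999, 1099--1129.

\bibitem{Wigert}
S.~Wigert, \emph{Sur l'ordre de grandeur du nombre des diviseurs d'un entier}, Ark. Mat. Astr. Fys. \textbf{3} (1907), no.~18, 1--9.

\end{thebibliography}

\end{document}
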